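\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\li}{\ell i}

\title[The infinitesimal Bloch regulator]{The infinitesimal Bloch regulator from the five-term relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a square-zero thickening, with locally free conormal sheaf, of a smooth variety in characteristic 0. \"Unver defined two regulators on the infinitesimal weight two motivic cohomology of $X$, and deduced from Goodwillie's theorem that the second maps the kernel of the first isomorphically onto ${\rm H}^1(X,D_1(\OO_X))$. We give an elementary proof of this theorem. The five-term relation forces the class of $a+u$ in the Bloch group to be a cubic polynomial in the infinitesimal $u$, and it determines the three homogeneous parts of this polynomial. The proof uses no $K$-theory, cyclic homology or homology of linear groups, and needs no homotopy between branches of the dilogarithm.
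\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex curve $C$, Bloch's regulator maps $K_2(C)$ to ${\rm H}^1(C_{an},\mathbb{C}^\times)$. In \cite{unv}, \"Unver found a counterpart of this map for first order thickenings of smooth varieties of any dimension. The role of $K_2$ is played by the second hypercohomology of the infinitesimal Bloch complex
$$
\Gamma_X^\circ(2):\qquad B_2^\circ(\OO_X)\xrightarrow{\ \delta^\circ\ }(\Lambda^2\OO_X^\times)^\circ ,
$$
which we recall in \S\ref{complex}. Let $F\Gamma^\circ_X(2)$ be the subcomplex in which the second term is replaced by ${\rm im}(\delta^\circ)$, and let $D_1(\OO_X)$ be the sheafified first Andr\'e--Quillen homology. The purpose of this paper is to give a short proof of the main result of \cite{unv}.

\begin{theorem}[\"Unver]\label{main}
Let $k$ be a field of characteristic $0$ and $X$ a $k$-scheme of finite type. Let $\II\subseteq\OO_X$ be an ideal with $\II^2=0$. Assume that the subscheme $\underline X$ defined by $\II$ is smooth over $k$, and that $\II$ is locally free on $\underline X$. Then the map $\log d{\rm log}$ and the additive dilogarithm induce regulators
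$$
\rho_1:{\rm H}^2(X,\Gamma_X^\circ(2))\to{\rm H}^0(X,(\Omega^1_X/d\OO_X)^\circ)
$$
and
$$
\rho_2:{\rm H}^2(X,F\Gamma_X^\circ(2))\to{\rm H}^1(X,D_1(\OO_X)).
$$
The kernel of $\rho_1$ is ${\rm H}^2(X,F\Gamma_X^\circ(2))$, and $\rho_2$ is an isomorphism. Both regulators commute with pull-back along all morphisms between such $k$-schemes.
\end{theorem}

The difficulty is local: one has to compute $\ker(\delta^\circ)$. The proof in \cite{unv}, which is the only one we know of, starts from a surjection of a cyclic homology group onto this kernel. That surjection comes from \cite{add}, and rests on Goodwillie's theorem and on stability for the homology of ${\rm GL}_n$; see the outline in \cite{survey}. The dilogarithm is then evaluated on its image by a computation with Lie algebra chains of $\mathfrak{gl}_3$. Finally, since the dilogarithm depends on a local splitting of $\underline X\hookrightarrow X$, homotopies are constructed to compare different splittings.

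We work instead with the presentation of $B_2$. Let $A=R\oplus I$ be a local ring of $X$ with a splitting. Taking four differences of the five-term relation shows that $[a+u]-[a]$ is a polynomial of degree at most three in $u\in I$ (\S\ref{five}). In \S\ref{local} we show that $\delta^\circ$ is injective on the linear parts because $R$ is smooth, that it is injective on the quadratic parts because $I$ is free, and that the cubic parts span a copy of $S^3I=D_1(A)$. As a result, $\ker(\delta^\circ)$ is spanned by the elements
$$
\beta(u):=\tfrac16\big([2]-2[2-2u]+[2-4u]\big),\qquad u\in I,
$$
and the dilogarithm of $\beta(u)$ is $u^3$. No splitting occurs in this description, so gluing and functoriality are immediate (\S\ref{global}). The argument assumes only the three textbook facts listed in \S\ref{facts}.

The complex, the formula for the dilogarithm, the identification $D_1(A)=S^3I$ and the reduction of the theorem to the sheaf $\ker(\delta^\circ)$ are all taken from \cite{unv}; we reprove what we use. For the dual numbers of a field, the complex was studied by Cathelineau \cite{cat2} and \"Unver \cite{add}, and a variant of it by Bloch and Esnault \cite{be}. In that case, three pieces corresponding to ours already appear in the description of the tangent Bloch group proposed by Goncharov \cite[\S2]{gon}. Our statement on the linear parts is a version for local rings of a theorem of Cathelineau \cite[Th\'eor\`eme 1]{cat1}. The idea of treating it through homogeneous symmetric $2$-cocycles goes back to the work of Jessen, Karpf and Thorup \cite{jkt} on Sydler's theorem; see also Kontsevich \cite{kon}. The cokernel of $\delta^\circ$, which we obtain along the way, is well known from computations of relative $K_2$ beginning with \cite{vdk}.

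\medskip
{\bf Notation.} Rings are commutative $\Q$-algebras. Differentials, Andr\'e--Quillen homology and formal smoothness (for the discrete topology) are taken over $\Q$. The words \emph{linear}, \emph{multilinear} and \emph{span} refer to $\Q$. An unadorned $\otimes$ is over $\mathbb Z$, and $\Lambda^2A^\times$ stands for $(\Lambda^2_{\mathbb Z}A^\times)\otimes\Q$. For an $R$-module $I$, we write $S^nI$ for its symmetric powers over $R$. We put $A^\flat:=\{x\in A: x(1-x)\in A^\times\}$. A superscript $\circ$ denotes the kernel of reduction modulo the given square-zero ideal.

\section{The infinitesimal Bloch complex}\label{complex}

\subsection{Definitions}\label{defs}
For a ring $A$, the $\Q$-space $B_2(A)$ has generators $[x]$, $x\in A^\flat$, and relations
\begin{equation}\label{5term}
[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{y(1-x)}{x(1-y)}\Big]+\Big[\frac{1-x}{1-y}\Big]=0
\end{equation}
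for $x,y\in A^\flat$ with $x-y\in A^\times$. The Bloch complex is $\delta:B_2(A)\to\Lambda^2A^\times$, $[x]\mapsto(1-x)\wedge x$, placed in degrees 1 and 2. Applying this to $\OO_X$, taking the kernel of reduction modulo $\II$ and sheafifying in the Zariski topology gives $\Gamma_X^\circ(2)$.

All our functors commute with filtered colimits, so the stalks of the associated sheaves are their values on the local rings of $X$. Since $k$ is formally smooth over $\Q$, these local rings satisfy the following assumption, which is in force until the end of \S\ref{local}:
\begin{quote}
$A$ is a local ring, $I\subseteq A$ is an ideal with $I^2=0$, the ring $R:=A/I$ is formally smooth, and $I$ is a free $R$-module.
\end{quote}
Fix a basis $(e_i)$ of $I$. By formal smoothness there is a splitting $\tau:R\to A$; we fix one and write $A=R\oplus I$. Then $A^\times=R^\times\times(1+I)$, and hence
\begin{equation}\label{target}
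(\Lambda^2A^\times)^\circ=(I\otimes R^\times)\oplus\Lambda^2_\Q I,
\end{equation}
where $u\otimes a$ stands for $(1+u)\wedge a$, and $u\wedge v$ for $(1+u)\wedge(1+v)$.

The residue field of $R$ has characteristic 0. Thus a monic polynomial over $R$ takes unit values at almost all (that is, all but finitely many) integers. This is how we will put elements in general position.

\subsection{Three standard facts}\label{facts}
We will use the following.
\begin{itemize}
\item[(F1)] If $G\to R$ is a surjection with kernel $K$ onto a formally smooth ring, then
$0\to K/K^2\to R\otimes_G\Omega^1_G\to\Omega^1_R\to0$
is split exact \cite[Theorem 25.2]{mat}.
\item[(F2)] If $A=P/J$ with $P$ formally smooth, then the transitivity sequence gives $D_1(A)=\ker(d:J/J^2\to\Omega^1_P/J\Omega^1_P)$, naturally in $(P,J)$; see \cite[\S3.5]{lod}.
\item[(F3)] If a $\Q$-space $W$ is regarded as a discrete group, then ${\rm H}_1(W,\Q)=W$ and ${\rm H}_2(W,\Q)=\Lambda^2_\Q W$, where $p\wedge q$ is the class of the cycle $(p|q)-(q|p)$ in the bar complex \cite[Theorem V.6.4]{bro}.
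\end{itemize}

\subsection{The targets of the regulators}
By (F2), $z^3$ defines a class in $D_1(\Q[z]/(z^2))$. For an element $u$ of square zero in any ring, let $\eta(u)$ be the image of this class under $z\mapsto u$.

\begin{lemma}\label{targets}
{\rm(i)} There is an isomorphism $D_1(A)\simeq S^3I$ taking $\eta(u)$ to $u^3$ for every $u\in I$.

{\rm(ii)} The maps $u\otimes\omega\mapsto u\omega$ and $u\wedge v\mapsto u\,dv$ give an isomorphism
$$(I\otimes_R\Omega^1_R)\oplus\Lambda^2_RI\simeq(\Omega^1_A/dA)^\circ.$$
\end{lemma}

\begin{proof}
Write $A=P/J$, where $P=\bigoplus_{n\ge0}S^nI$ is the polynomial ring over $R$ in the $e_i$, and $J=\bigoplus_{n\geq2}S^nI$. Then $J/J^2=S^2I\oplus S^3I$. The graded module $\Omega^1_P/J\Omega^1_P$ has components
$$
\Omega^1_R,\qquad (I\otimes_R\Omega^1_R)\oplus\bigoplus_iR\,de_i,\qquad \bigoplus_iI\,de_i=I\otimes_RI
$$
in degrees $0,1,2$, and vanishes in higher degrees. In degree 1, $d$ maps $I$ isomorphically onto a complement of $I\otimes_R\Omega^1_R$. In degree 2 it is the map $uv\mapsto u\otimes v+v\otimes u$, which is injective with cokernel $\Lambda^2_RI$. In degree 3 it is zero. Now (ii) follows from $\Omega^1_A/dA=\Omega^1_P/(J\Omega^1_P+dP)$. Part (i) follows from (F2) and its naturality for the map $\Q[z]\to P$, $z\mapsto u$.
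\end{proof}

By polarization, the cubes span $S^3I$. So the isomorphism in (i) does not depend on $\tau$, and we use it as an identification.

\section{The five-term relation in coordinates}\label{five}

\subsection{The functional equation}
Every element of $A^\flat$ can be written uniquely as
$$
\langle a;u\rangle:=a+a(1-a)u,\qquad a\in R^\flat,\ u\in I.
$$
Since $B_2(A)=B_2(R)\oplus B_2^\circ(A)$, the space $B_2^\circ(A)$ is spanned by the elements
$$
f_a(u):=[\langle a;u\rangle]-[a].
$$
From $\langle a;u\rangle=a(1+(1-a)u)$ and $1-\langle a;u\rangle=(1-a)(1-au)$ we get, in terms of \eqref{target},
\begin{equation}\label{deltaf}
\delta f_a(u)=-\big(au\otimes a+(1-a)u\otimes(1-a)\big)+u\wedge au.
\end{equation}

\begin{lemma}\label{coord}
Let $s,t,st\in R^\flat$, and put $a=(1-t)/(1-st)$ and $b=sa$. For all $u,v\in I$,
\begin{equation}\label{fe}
f_{st}(u+v)=f_s(tu+v)+f_t(u+sv)+f_a((st-1)u)-f_b((1-st)v).
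\end{equation}
Moreover, for all $s\in R^\flat$ and $u\in I$,
\begin{equation}\label{refl}
f_{1-s}(-u)=-f_s(u).
\end{equation}
\end{lemma}

\begin{proof}
We have $1-a=t(1-s)/(1-st)$ and $1-b=(1-s)/(1-st)$. So $a,b\in R^\flat$, and $a-b=a(1-s)$ is a unit. For $x=\langle a;(st-1)u\rangle$ and $y=\langle b;(1-st)v\rangle$,
\begin{align*}
x&=a\,(1-t(1-s)u), & 1-x&=(1-a)(1+(1-t)u),\\
y&=b\,(1+(1-s)v), & 1-y&=(1-b)(1-s(1-t)v).
\end{align*}
Hence $y/x=\langle s;tu+v\rangle$ and $(1-x)/(1-y)=\langle t;u+sv\rangle$, and the product of these two is $\langle st;u+v\rangle$. Subtracting the relation \eqref{5term} for $(a,b)$ from that for $(x,y)$ gives \eqref{fe}.

For \eqref{refl} we argue as in \cite{sus}. The relations \eqref{5term} for $(x,y)$ and for $(1-y,1-x)$ have the same last three terms. So $[x]+[1-x]=[y]+[1-y]$ whenever $x,y\in A^\flat$ differ by a unit. Apply this to $x=\langle s;u\rangle$ and to $x=s$, with the same suitable integer $y$, and use $1-\langle s;u\rangle=\langle1-s;-u\rangle$.
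\end{proof}

\subsection{The dilogarithm}
In our coordinates, the branch of the dilogarithm attached to $\tau$ in \cite[\S3.2]{unv} takes the following form.

\begin{lemma}\label{dilog}
There is a linear map $\li_{2,\tau}:B_2(A)\to S^3I$ which sends $[\langle a;u\rangle]$ to $-\frac12a(1-a)u^3$.
\end{lemma}

\begin{proof}
Every pair $(x,y)$ in \eqref{5term} has the form used in the proof of \eqref{fe}, with $s$ and $t$ the reductions of $y/x$ and $(1-x)/(1-y)$. So the claim amounts to the polynomial identity
\begin{multline*}
s(1-s)(tu+v)^3+t(1-t)(u+sv)^3-st(1-st)(u+v)^3\\
=(1-s)(1-t)(1-st)(tu^3+sv^3).
\end{multline*}
On the left, the coefficient of $u^2v$ is $3st\big((1-s)t+(1-t)-(1-st)\big)=0$, and that of $u^3$ is $t(1-s)(st^2-(1+s)t+1)=t(1-s)(1-t)(1-st)$. The other two coefficients follow from the symmetry $(s,u)\leftrightarrow(t,v)$.
\end{proof}

\subsection{Polynomiality}
The next proof is the classical differencing argument for functional equations of Fr\'echet--Wilson type; compare \cite{bak}.

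\begin{lemma}\label{poly}
For each $s\in R^\flat$ there are symmetric multilinear maps $L_s$, $Q_s$, $T_s$ on $I$, with values in $B_2^\circ(A)$, such that
$$
f_s(u)=L_s(u)+Q_s(u,u)+T_s(u,u,u).
$$
\end{lemma}

\begin{proof}
Write $\Delta_hg(w):=g(w+h)-g(w)$. Choose an integer $t$ with $t,st\in R^\flat$. Equation \eqref{fe} expresses $f_s\circ\ell$, where $\ell(u,v)=tu+v$, as a sum of four functions, which depend respectively only on
$$
\ell_1=u+v,\qquad\ell_2=u+sv,\qquad\ell_3=u,\qquad\ell_4=v.
$$
Each $(\ell,\ell_j)$ is an automorphism of $I\oplus I$, since the determinants $t-1$, $st-1$, $-1$, $t$ are units. Given $w_1,\dots,w_4\in I$, choose $h_j\in I\oplus I$ with $\ell(h_j)=w_j$ and $\ell_j(h_j)=0$. Then $\Delta_{h_1}\cdots\Delta_{h_4}$ kills all four functions, so $\Delta_{w_1}\cdots\Delta_{w_4}f_s=0$.

It follows that $\frac16\Delta_u\Delta_v\Delta_wf_s$ is a constant, which we call $T_s(u,v,w)$. It is symmetric, and it is additive in each variable because $\Delta_{u+u'}=\Delta_u+\Delta_{u'}+\Delta_u\Delta_{u'}$. The third differences of $f_s(u)-T_s(u,u,u)$ vanish. Repeating this step produces $Q_s$ and then $L_s$, and the remaining constant is $f_s(0)=0$.
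\end{proof}

Let $M_1$, $M_2$, $M_3$ be the spans of the values of all the $L_s$, $Q_s$, $T_s$ respectively, so that
$$
B_2^\circ(A)=M_1+M_2+M_3.
$$
We can separate the homogeneous parts of our identities by replacing $u,v$ with $mu,nv$, for $m,n\in\Q$, and comparing coefficients. From \eqref{deltaf} we get $\delta(M_3)=0$ and
\begin{equation}\label{deltaLQ}
\delta L_a(u)=-\big(au\otimes a+(1-a)u\otimes(1-a)\big),\qquad\delta Q_a(u,u)=u\wedge au.
\end{equation}
From \eqref{refl} we get $L_{1-a}=L_a$ and $Q_{1-a}=-Q_a$. The coefficient of $mn$ in \eqref{fe}, and the polarization of the coefficient of $m^2n$, give for $s,t,st\in R^\flat$
\begin{align}
Q_{st}(u,v)&=Q_s(tu,v)+Q_t(u,sv),\label{leib}\\
T_{st}(u,v,w)&=T_s(tu,tv,w)+T_t(u,v,sw).\label{cub}
\end{align}

\subsection{Cocycles}\label{cocycles}
By a \emph{cocycle} with values in a $\Q$-space $V$ we mean a function $c(p,q)\in V$, defined when $p,q,p+q\in R^\times$, such that
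$$
c(p,q+r)+c(q,r)=c(p+q,r)+c(p,q)
$$
whenever all four terms are defined. For every $w\in I$, the function $f_{p/(p+q)}((p+q)w)$ is a cocycle: this is \eqref{fe} with
$$
s=\frac{p+q}{p+q+r},\quad t=\frac p{p+q},\quad b=\frac q{q+r},\quad u=0,\quad v=(p+q+r)w.
$$
Taking homogeneous parts, we obtain cocycles
\begin{align*}
c_1(p,q)&:\ u\mapsto L_{p/(p+q)}((p+q)u),\\
c_2(p,q)&:\ (u,v)\mapsto Q_{p/(p+q)}((p+q)u,(p+q)v),
\end{align*}
with values in the linear maps $I\to M_1$ and in the symmetric bilinear maps $I\times I\to M_2$. Since $L_{1-a}=L_a$ and $Q_{1-a}=-Q_a$, the cocycle $c_1$ is symmetric in $(p,q)$ and $c_2$ is antisymmetric.

Let $G:=\Q[R^\times]$ be the group algebra, with basis $(p)$, $p\in R^\times$. The ring map $G\to R$, $(p)\mapsto p$, is surjective. Its kernel $K$ contains the elements
$$
\kappa(p,q):=(p)+(q)-(p+q),\qquad p,q,p+q\in R^\times.
$$

\begin{lemma}\label{coc}
{\rm(i)} The $\kappa(p,q)$ span $K$. For every symmetric cocycle $c$ there is a linear map $K\to V$ sending $\kappa(p,q)$ to $c(p,q)$.

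{\rm(ii)} Every antisymmetric cocycle is the restriction of an alternating bilinear map $R\times R\to V$.
\end{lemma}

\begin{proof}
We use a general position argument of the kind found in \cite{sus}. The standard free resolution of $\Q$ over the additive group of $R$ has as a basis the tuples $(z_0,\dots,z_n)$ of elements of $R$. The tuples with $z_i-z_j\in R^\times$ for all $i\ne j$ span a subcomplex of free modules. This subcomplex is again a resolution, since a cycle bounds its cone over any integer which differs by a unit from each of its finitely many entries.

Pass to coinvariants. We find that the inclusion into the bar complex of the subcomplex $C_*$, spanned by the $(p_1|\cdots|p_n)$ for which all consecutive sums $p_i+\dots+p_j$, $i\le j$, are units, is a quasi-isomorphism. Here $C_1=G$ consists of cycles, and $\partial(p|q)=\kappa(p,q)$. So (F3) gives $\partial C_2=K$ and an exact sequence
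$$
0\to\Lambda^2_\Q R\to C_2/\partial C_3\xrightarrow{\ \partial\ }K\to0.
$$
A cocycle $c$ is a linear map on the middle term. Its restriction $\omega$ to $\Lambda^2_\Q R$ satisfies $\omega(p\wedge q)=c(p,q)-c(q,p)$ when $p,q,p+q\in R^\times$. If $c$ is antisymmetric, then $\omega/2$ extends it, which proves (ii). If $c$ is symmetric, then for any $p,q\in R$ the polynomial $n\mapsto\omega((p+n)\wedge(q+n))$ vanishes at almost all integers, hence at $0$. So $\omega=0$, and $c$ factors through $K$.
\end{proof}

\section{Local structure of the Bloch complex}\label{local}

\subsection{The linear part}

\begin{proposition}\label{one}
The map $\delta:M_1\to I\otimes R^\times$ is injective, and $u\otimes a\mapsto u\otimes da/a$ identifies its cokernel with $I\otimes_R\Omega^1_R$.
\end{proposition}

\begin{proof}
For the group algebra we have $\Omega^1_G=G\otimes R^\times$, with $d(p)=(p)\otimes p$. Tensoring the split sequence (F1) with $I$ therefore gives an exact sequence
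$$
0\to I\otimes_GK\xrightarrow{\ d\ }I\otimes R^\times\to I\otimes_R\Omega^1_R\to0.
$$
By Lemma \ref{coc}(i), the rule $u\otimes\kappa(p,q)\mapsto c_1(p,q)(u)$ defines a map $I\otimes K\to M_1$. For $r\in R^\times$ we have $(r)\kappa(p,q)=\kappa(rp,rq)$ and $c_1(rp,rq)(u)=c_1(p,q)(ru)$. Hence this map descends to
$$
\phi:I\otimes_GK\to M_1,
$$
and the source of $\phi$ is spanned by the elements $u\otimes\kappa(a,1-a)$, $a\in R^\flat$. Such an element is sent to $L_a(u)$ by $\phi$, and to $au\otimes a+(1-a)u\otimes(1-a)$ by $d$. So $\phi$ is surjective, and $\delta\circ\phi=-d$ by \eqref{deltaLQ}. Both assertions now follow from the exact sequence.
\end{proof}

\subsection{The quadratic part}

\begin{proposition}\label{two}
The map $\delta:M_2\to\Lambda^2_\Q I$ is injective, with cokernel $\Lambda^2_RI$.
\end{proposition}

\begin{proof}
By Lemma \ref{coc}(ii), $c_2$ extends to an alternating bilinear map on $R\times R$. For $a\in R^\flat$ we have $Q_a=c_2(a,1-a)=c_2(a,1)$. We use the last expression to define $Q_a$ for all $a\in R$; it is linear in $a$. Then \eqref{leib} holds for all $s,t\in R$. Indeed, it holds for $(s+n,t+n)$ for almost all integers $n$, and both sides are polynomial in $n$.

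Using the basis of $I$, define a bilinear map $\psi:I\times I\to M_2$ by
$$
\psi\Big(\sum_ir_ie_i,\,v\Big):=\sum_iQ_{r_i}(e_i,v).
$$
By \eqref{leib}, $Q_{ar}(e_i,v)-Q_r(e_i,av)=Q_a(re_i,v)$, and therefore
$$
\psi(au,v)-\psi(u,av)=Q_a(u,v)\qquad(a\in R,\ u,v\in I).
$$
So the linear map $u\wedge v\mapsto\psi(v,u)-\psi(u,v)$ sends $\delta Q_a(u,u)=u\wedge au$ to $Q_a(u,u)$. As the $Q_a(u,u)$, $a\in R^\flat$, span $M_2$, this map is a left inverse of $\delta$.

The image of $\delta$ is spanned by the $u\wedge au$ with $a\in R^\flat$. We may allow all $a\in R$, since adding an integer to $a$ does not change $u\wedge au$. By polarization, the image is spanned by the elements $u\wedge av-au\wedge v$, and the quotient by these is $\Lambda^2_RI$.
\end{proof}

\subsection{The cubic part}

\begin{proposition}\label{three}
The map $\li_{2,\tau}:M_3\to S^3I$ is an isomorphism, and its inverse sends $u^3$ to $\beta(u)$.
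\end{proposition}

\begin{proof}
Suppose that $s,2s\in R^\flat$. Equation \eqref{cub} for the pairs $(s,2)$ and $(2,s)$ reads
\begin{equation}\label{T2}
\begin{aligned}
(T_{2s}-4T_s)(u,v,w)&=T_2(u,v,sw),\\
(T_{2s}-2T_s)(u,v,w)&=T_2(su,sv,w).
\end{aligned}
\end{equation}
The left side of the first line is symmetric in $u,v,w$, so $T_2(u,v,sw)=T_2(su,v,w)$. This equality is unaffected by adding an integer to $s$, so it holds for all $s\in R$. Hence there is a linear map
$$
\sigma:S^3I\to M_3,\qquad\sigma(uvw)=T_2(u,v,w).
$$
Solving \eqref{T2} shows that $T_s$ and $T_{2s}$ take values in the image of $\sigma$. Every $a\in R^\flat$ occurs as such an $s$ or $2s$: take $s=a$, unless $a$ has residue $1/2$, in which case take $s=a/2$. Thus $\sigma$ is surjective.

Since $\delta Q_2(u,u)=u\wedge2u=0$, Proposition \ref{two} gives $Q_2=0$. As $\langle2;u\rangle=2-2u$, we obtain
$$
\sigma(u^3)=\tfrac16\big(f_2(2u)-2f_2(u)\big)=\beta(u).
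$$
Finally, $\li_{2,\tau}(f_2(u))=u^3$, so $\li_{2,\tau}(\sigma(u^3))=\frac16(8-2)u^3=u^3$. The cubes span $S^3I$, so $\li_{2,\tau}\circ\sigma$ is the identity.
\end{proof}

\subsection{Cohomology of the local complex}

\begin{theorem}\label{loc}
{\rm(i)} The elements $\beta(u)$, $u\in I$, span $\ker(\delta^\circ)$. For every splitting $\tau$, the map $\li_{2,\tau}$ restricts to an isomorphism $\ker(\delta^\circ)\to D_1(A)$ which sends $\beta(u)$ to $\eta(u)$.

{\rm(ii)} The formula $\log d{\rm log}((1+u)\wedge y)=u\,dy/y$, for $u\in I$ and $y\in A^\times$, defines an isomorphism ${\rm coker}(\delta^\circ)\to(\Omega^1_A/dA)^\circ$.
\end{theorem}

\begin{proof}
We have $B_2^\circ(A)=M_1+M_2+M_3$. The map $\delta$ kills $M_3$, and by Propositions \ref{one} and \ref{two} it embeds $M_1$ and $M_2$ in different summands of \eqref{target}. Therefore
$$
\ker(\delta^\circ)=M_3,\qquad{\rm coker}(\delta^\circ)=(I\otimes_R\Omega^1_R)\oplus\Lambda^2_RI.
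$$
Part (i) follows from Proposition \ref{three} and Lemma \ref{targets}(i). Part (ii) follows from Lemma \ref{targets}(ii), because $u\,dy/y=u\,da/a+u\,dv$ for $y=a(1+v)$ with $a\in R^\times$ and $v\in I$.
\end{proof}

\section{The regulators and the proof of the main theorem}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
The map $(1+\II)\otimes\OO_X^\times\to(\Lambda^2\OO_X^\times)^\circ$ is surjective by \eqref{target}. By Theorem \ref{loc}(ii), applied to the stalks, the map $(1+u)\otimes y\mapsto u\,dy/y$ factors through it and yields an exact sequence of complexes of sheaves
$$
0\to F\Gamma_X^\circ(2)\to\Gamma_X^\circ(2)\xrightarrow{\ \log d{\rm log}\ }(\Omega^1_X/d\OO_X)^\circ[-2]\to0.
$$
The last complex has no hypercohomology in degree 1. So we get an exact sequence
$$
0\to{\rm H}^2(X,F\Gamma_X^\circ(2))\to{\rm H}^2(X,\Gamma_X^\circ(2))\xrightarrow{\ \rho_1\ }{\rm H}^0(X,(\Omega^1_X/d\OO_X)^\circ),
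$$
which defines $\rho_1$ and identifies its kernel.

Let $\Q[\II]$ be the sheaf of $\Q$-spaces freely generated by the sheaf of sets $\II$. The definitions of $\beta(u)$ and $\eta(u)$ make sense for any local section $u$ of $\II$, and give maps
$$
B_2^\circ(\OO_X)\xleftarrow{\ \beta\ }\Q[\II]\xrightarrow{\ \eta\ }D_1(\OO_X).
$$
By Theorem \ref{loc}(i), applied to the stalks, $\beta$ has image $\ker(\delta^\circ)$, $\eta$ is surjective, and the two maps have the same kernel. Hence there is a unique isomorphism of sheaves
$$
\li_2:\ker(\delta^\circ)\xrightarrow{\ \sim\ }D_1(\OO_X)\qquad\text{with}\qquad\li_2\circ\beta=\eta.
$$
On each stalk it is the restriction of $\li_{2,\tau}$, for any $\tau$. The inclusion of $\ker(\delta^\circ)[-1]$ in $F\Gamma^\circ_X(2)$ is a quasi-isomorphism, and we define $\rho_2$ to be the composite
$$
{\rm H}^2(X,F\Gamma_X^\circ(2))\xleftarrow{\ \sim\ }{\rm H}^1(X,\ker(\delta^\circ))\xrightarrow[\sim]{\ \li_2\ }{\rm H}^1(X,D_1(\OO_X)).
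$$

Finally, let $g:Y\to X$ be any morphism between schemes as in the theorem. Since $\underline X$ and $\underline Y$ are reduced, their ideals are the nilradicals, and are preserved by $g^{-1}\OO_X\to\OO_Y$. The maps $\delta$, $\log d{\rm log}$, $\beta$ and $\eta$ commute with $g^*$ by their definitions. Hence so do $\li_2$, $\rho_1$ and $\rho_2$.
\end{proof}

\begin{remark*}
These are the regulators of \cite{unv}. For $\rho_1$ the definitions coincide. In \cite[\S6]{unv}, $\rho_2$ sends a \v{C}ech cocycle $(a_{ij},b_i)$ of $F\Gamma_X^\circ(2)$ to the class of $\li_{2,\tau_i}(a_{ij})+h(\tau_i,\tau_j)(b_j)$, where the $\tau_i$ are local splittings and $h$ is the homotopy constructed there. Every class comes from ${\rm H}^1(X,\ker(\delta^\circ))$, and so has a representative with all $b_i=0$. On such a representative both definitions give $\li_{2,\tau_i}(a_{ij})$.
\end{remark*}

\end{document}
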